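\documentclass{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\N{{\mathbb N}}
\newcommand\TT{{\mathcal T}}
\newcommand\XX{{\mathcal X}}
\newcommand\PP{{\mathcal P}}
\newcommand\QQ{{\mathcal Q}}
\newcommand\EE{{\mathcal E}}
\newcommand\GG{{\mathcal G}}
\newcommand\jv{\langle v\rangle}
\newcommand\jw{\langle w\rangle}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generic well-posedness for the Landau equation]
{Generic global well-posedness for the inhomogeneous Landau equation with large data}
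\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inhomogeneous Landau equation on the three-dimensional torus, for data of
arbitrary size with finite mass, energy and entropy, in the presence of an absorption rate or
of a variable collision frequency. For a residual set of coefficients and data, we prove that
there is exactly one global renormalized solution. It depends continuously on the data, has no
defect measure, and satisfies the energy and entropy balances with equality. With absorption,
the result covers all potentials from Coulomb to hard spheres (with a prescribed loss of very
fast particles for hard potentials), and the solution converges strongly to a single
equilibrium. With a variable collision frequency, the equation keeps all its conservation laws,
and the result covers moderately soft potentials and Maxwellian molecules. The coefficients
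may be arbitrarily close to those of the classical equation, for which the question remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
We consider a density $f=f(t,x,v)\ge0$, with $t\ge0$, $x\in\T^3$ and $v\in\R^3$, which solves
\begin{equation}\label{eq:L}
\TT f:=\partial_tf+v\cdot\nabla_xf=\lambda(t,x)\,Q(f,f)-\sigma(t,x,v)\,f,
\qquad f_{|t=0}=f_0 .
\end{equation}
The collision frequency $\lambda\in[0,1]$ and the absorption rate $\sigma\ge0$ are given
functions. The classical equation is the case $(\lambda,\sigma)=(1,0)$. For $\gamma\in[-3,1]$ let
\[
a(z)=|z|^{\gamma}\big(|z|^2I-z\otimes z\big),\qquad
b(z)=-2|z|^\gamma z,\qquad c(z)=-2(\gamma+3)|z|^\gamma ,
\]
with $c=-8\pi\delta_0$ in the Coulomb case $\gamma=-3$. Thus $b=\nabla\cdot a$ and
$c=\nabla\cdot b\le0$. Writing $a_g,b_g,c_g$ for the convolutions in $v$ of these kernels
with $g$, the Landau operator is
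\[
Q(g,f)=\nabla\cdot(a_g\nabla f-b_gf)=a_g:\nabla^2f-c_gf .
\]
Unmarked derivatives are taken in $v$. Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. By a Maxwellian we
mean a function $M=C e^{-|v-u|^2/2\theta}$ with constant parameters $C,\theta>0$, $u\in\R^3$.
The relative entropy and the local entropy dissipation are
\[
H(f|M)=\int_{\T^3\times\R^3}\Big(f\log\frac fM-f+M\Big),\qquad
D(f)=2\iint \Big|a(v-w)^{1/2}(\nabla_v-\nabla_w)\sqrt{f(v)f(w)}\Big|^2dv\,dw .
\]
Formally, solutions of \eqref{eq:L} satisfy
\begin{gather}
\partial_t\int f\psi\,dv+\nabla_x\cdot\int vf\psi\,dv=-\int\sigma f\psi\,dv
\qquad(\psi=1,v_1,v_2,v_3),\label{eq:local}\\
\int f(t)|v|^2+\int_0^t\!\!\int\sigma f|v|^2=\int f_0|v|^2,\label{eq:energy}\\
\EE_M(f;t):=H(f(t)|M)+\int_0^t\!\!\int_{\T^3}\lambda D(f)
+\int_0^t\!\!\int\sigma f\log\frac fM=H(f_0|M).\label{eq:entropy}
\end{gather}

\subsection{Notations}
We write $\jv=(1+|v|^2)^{1/2}$ and $\gamma_+=\max(\gamma,0)$. The norm of the space $L^1_2$ is
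$\|f\|=\int_{\T^3\times\R^3}|f|\jv^2$. We use three complete separable metric spaces.

\begin{itemize}
\item $\XX$ is the set of $f_0\in L^1_2$ with $f_0\ge0$ and $H(f_0|\mu)<\infty$. The distance
between $f$ and $g$ is $\|f-g\|+\|f\log(f/\mu)-g\log(g/\mu)\|_{L^1}$.
\item $\Lambda$ is the set of measurable $\lambda:\R_+\times\T^3\to[0,1]$, with convergence in
$L^1((0,T)\times\T^3)$ for every $T$.
\item $\Sigma$ is the set of $\sigma\ge\sigma_*$ with
$\|\sigma\|_\Sigma:=\int_0^\infty\!\int|\sigma|\jv^{-8}<\infty$, with the distance given by this
norm. Here
\[
\sigma_*=0\quad\text{if }\gamma\le0,\qquad
\sigma_*=(|v|-R_*e^t)_+^2\quad\text{if }\gamma>0 .
\]
The number $R_*\ge1$ is fixed and as large as one wishes, and $\|\sigma_*\|_\Sigma\le CR_*^{-3}$.
\end{itemize}
An element $p=(\lambda,\sigma,f_0)$ of $\PP=\Lambda\times\Sigma\times\XX$ is called a
\emph{problem}. A set is \emph{residual} if it contains a countable intersection of dense open
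sets. Residual sets are dense.

Let $\mathfrak B$ be the set of smooth concave $\beta:[0,\infty)\to\R$ with $\beta(0)=0$ and
$\beta'$ compactly supported. Suppose that $f=f(v)\ge0$ has a moment of order $2+\gamma_+$ and
that $\sqrt f\in H^1_{loc}$. Then $a_f\in L^\infty_{loc}$ and $b_f,c_f\in L^3_{loc}$. For
$\beta\in\mathfrak B$ and $\varphi\in C_c^2(\R^3)$ we set
\begin{equation}\label{eq:Qbeta}
\begin{aligned}
\QQ_\beta(f;\varphi)&:=-\int(a_f\nabla f-b_ff)\cdot\nabla\big(\beta'(f)\varphi\big)\,dv\\
&=\int\Big\{\beta(f)\big(a_f:\nabla^2\varphi+2b_f\cdot\nabla\varphi\big)
+c_f\big(\beta(f)-f\beta'(f)\big)\varphi\Big\}
-\int\beta''(f)\,a_f\nabla f\cdot\nabla f\,\varphi .
\end{aligned}
\end{equation}
In the last line, the first integral is bounded by $C_{\beta,\varphi}\int f\jv^{2+\gamma_+}dv$,
and the second one contributes a nonnegative amount when $\varphi\ge0$.

\begin{defin}\label{def:ren}
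A \emph{renormalized solution} of $p\in\PP$ is a function $f\ge0$, weakly continuous from
$[0,\infty)$ to $L^1(\T^3\times\R^3)$, with $f(0)=f_0$, such that:
\begin{enumerate}[(R1)]
\item $\|f(t)\|+\int_0^t\|\sigma f\|\le\|f_0\|$ for all $t$;
\item $\sqrt{f(t,x,\cdot)}\in H^1_{loc}(\R^3)$ for almost every $(t,x)$ with $\lambda(t,x)>0$;
\item for $\beta\in\mathfrak B$ and $0\le\varphi\in C_c^\infty([0,\infty)\times\T^3\times\R^3)$,
\[
\Delta_{\beta,\varphi}(f):=-\int\beta(f)\TT\varphi-\int\beta(f_0)\varphi(0)
+\int\sigma f\beta'(f)\varphi-\int\lambda\,\QQ_\beta(f;\varphi)\,dx\,dt\ \ge0 .
\]
\end{enumerate}
The nonnegative distribution $\varphi\mapsto\Delta_{\beta,\varphi}(f)$ is the \emph{defect measure}.
\end{defin}

When $\gamma>0$, (R1) and $\sigma\ge\sigma_*$ bound $\int_0^T\!\int f\jv^4$, so (R3) makes sense
in all cases. For the classical equation with $\gamma<0$, this is a version of the notion of
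Lions, Villani and Alexandre--Villani \cite{Li,Vi,AV}. We do not require the entropy inequality,
but only its consequence (R2). This makes uniqueness statements stronger.

A \emph{classical solution} is a function $G\ge0$ that solves \eqref{eq:L} almost everywhere and
such that $G$, $\nabla G$, $\nabla^2G$ and $\TT G$ are continuous and $O(\jv^{-k})$ on
$[0,T]\times\T^3\times\R^3$, for all $k$ and $T$. It is a renormalized solution with zero defect.
It satisfies \eqref{eq:local}--\eqref{eq:entropy}; for the last identity, multiply by
$\log(G+\eps)$ and let $\eps\to0$.

\subsection{Main results}
\subsubsection{Cauchy theory and convergence to equilibrium}

\begin{defin}
A problem $p\in\PP$ is \emph{well posed} if the following holds.
\begin{enumerate}[(W1)]
\item It has exactly one renormalized solution $f$, and $f\in C([0,\infty);L^1_2)$.
\item If $p_n\to p$ in $\PP$ and $f_n$ is any renormalized solution of $p_n$, then
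$\sup_{[0,T]}\|f_n-f\|\to0$ for every $T$.
\item The defect measure of $f$ vanishes for every $\beta\in\mathfrak B$.
\item The identities \eqref{eq:local}, \eqref{eq:energy} and \eqref{eq:entropy} hold.
\end{enumerate}
\end{defin}

\begin{thm}\label{thm:1}
Let $\gamma\in[-3,1]$. For $(\sigma,f_0)$ in a residual subset of $\Sigma\times\XX$, the problem
$(1,\sigma,f_0)$ is well posed, and its solution converges in $L^1_2$, as $t\to\infty$, to a
Maxwellian or to zero.
\end{thm}

If $f_0\neq0$ and $\|\sigma\|_\Sigma$ is small, little mass is absorbed and the limit is not zero
(Remark~\ref{rem:mass}). In the next statement nothing is absorbed, so that mass, momentum and
energy are conserved.

\begin{thm}\label{thm:2}
Let $\gamma\in(-2,0]$. For $(\lambda,f_0)$ in a residual subset of $\Lambda\times\XX$, the
problem $(\lambda,0,f_0)$ is well posed.
\end{thm}

By the Kuratowski--Ulam theorem, the coefficient can be chosen first. For every $\sigma$
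(respectively $\lambda$) outside a meagre set, the conclusions hold for a residual set of data.
The proof also gives a statement on the classical equation.

\begin{cor}\label{cor:hom}
Let $\gamma\in[-3,0]$, and let $\XX_0\subset\XX$ be the closed set of data independent of $x$.
For $f_0$ in a residual subset of $\XX_0$, the problem $(1,0,f_0)$ is well posed. Uniqueness
holds among all renormalized solutions, homogeneous or not.
\end{cor}

We now compare these results with earlier work. Near a Maxwellian, global well-posedness goes back
to Guo \cite{Guo}. Carrapatoso, Tristani and Wu \cite{CTW} proved it for $\gamma\in[-2,1]$, with
exponential stability, in spaces with mild weights and no velocity derivatives. Carrapatoso and
Mischler \cite{CM} treated very soft potentials. Our starting point is the question of what
survives of the theorem of \cite{CTW} when smallness is dropped and only the physical norms are kept.

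For large data and soft potentials, renormalized solutions exist \cite{Vi,AV}. Their uniqueness,
the conservation of energy and the vanishing of the defect measure are long-standing questions.
A removal of the defect is announced in \cite{LN} for the non-cutoff Boltzmann equation with
hard potentials. Non-uniqueness of renormalized solutions is announced in \cite{OAI} for the
hard-sphere Boltzmann equation, which suggests that exceptional data must be allowed.
Smooth solutions are global in the homogeneous case \cite{GS} and for Fermi--Dirac particles
\cite{GH}. For the inhomogeneous classical equation there are continuation criteria
\cite{HST,GHS}, and singularities form when $\gamma\in(\sqrt3,2]$ \cite{BCG}. We are not aware of
a published global uniqueness theorem, generic or not, for large inhomogeneous data in $L\log L$.

Our theorems stop short of the classical inhomogeneous equation, and their limits are as follows.
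\begin{itemize}
\item For $\gamma\le0$ the admissible coefficients accumulate at $(1,0)$, but we do not prove that
$(1,0)$ is one of them.
\item Closeness is measured in integral norms, so a generic coefficient may be far from the
classical one on sets of small measure.
\item For $\gamma>0$ we need the loss term $\sigma_*$.
\item We obtain no rate of convergence to equilibrium.
\end{itemize}

\subsubsection{Density of global classical solutions}
The starting point of the proof is the following result.

\begin{thm}\label{thm:dense}
\begin{enumerate}[(i)]
\item Let $\gamma\in[-3,1]$. For a dense set of $(\sigma,f_0)\in\Sigma\times\XX$, the problem
$(1,\sigma,f_0)$ has a global classical solution $G$, with $\jv^8G$ bounded uniformly in time.
\item Let $\gamma\in(-2,0]$. For a dense set of $(\lambda,f_0)\in\Lambda\times\XX$, the problem
$(\lambda,0,f_0)$ has a global classical solution.
\end{enumerate}
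\end{thm}

To prove it, we let the coefficient react to the solution, in the spirit of the damping of DiPerna
and Lions \cite{DL}. The conservation laws show that the reaction is small in $L^1$. We then freeze
the coefficient. Next, we show that a classical solution is stable among all renormalized
solutions, with respect to the same weak norms of the coefficients. This uses Kato's inequality on
the set $\{f<G\}$, where the defect has a favourable sign, and (R1) on the complement.
For weak--strong uniqueness for the Landau equation, see also \cite{Wa}. Finally, the defect measure
and the defect in the $H$-theorem are upper semicontinuous, and Baire's theorem applies. This use of
category goes back to Orlicz \cite{Or} for differential equations. Unique solvability for a dense set
of forces was obtained by Fursikov \cite{Fu} for the Navier--Stokes system.

Section~\ref{sec:feedback} contains the proof of Theorem~\ref{thm:dense}.
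Section~\ref{sec:ren} deals with renormalized solutions and proves Theorems~\ref{thm:1} and~\ref{thm:2}.

\section{The equation with feedback}\label{sec:feedback}

\subsection{Choice of the feedback}
Fix $G_0=\eps_0\mu+g_0$, with $\eps_0>0$ and $0\le g_0\in C_c^\infty(\T^3\times\R^3)$. By
truncation and mollification, such functions are dense in $\XX$. Let $K,L\ge1$. For
$h=h(t,x,v)\ge0$ we define $\lambda[h]$ and $\sigma[h]$, for $t\ge-1$, in one of two ways.

\medskip\noindent
{\bf (F1) Absorption, $\gamma\in[-3,1]$.} Fix $\sigma_0=\sigma_*+s_0$, with $s_0\ge0$ smooth and
compactly supported. Let $\chi(r)=\min(1,(r-1)_+)$ and $N_h=\sup_v\jv^8h$. Set
\[
\lambda[h]=\min(1,2K/N_h),\qquad
\sigma[h]=\sigma_0+C_0K\jv^{\gamma_+}\chi\big(\jv^8h/K\big).
\]
The constant $C_0=C_0(\gamma)$ is chosen in Subsection~\ref{ssec:dense}, where we also show that
$\lambda[h]=1$ along the solution.

\medskip\noindent
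{\bf (F2) Collision frequency, $\gamma\in(-2,0]$.} Fix a smooth $\lambda_0(t,x)$ with values in
$(0,1]$. Let $e_h=\int h\jv^2dv$, $n_h=\int h^4dv$ and $\kappa=2/(2+\gamma)\ge1$. Set
\[
\lambda[h]=\lambda_0\,(1+e_h/K)^{-\kappa}(1+n_h/L)^{-1},\qquad\sigma[h]=0 .
\]

In both cases there is a constant $C$, independent of $h$, such that
\begin{equation}\label{eq:coef}
\lambda[h]\,|a_h|\le C\jv^{2+\gamma_+},\qquad \lambda[h]\,|c_h|\le C\jv^{\gamma_+}.
\end{equation}
In case (F1) this follows from $h\le N_h\jv^{-8}$. In case (F2) it follows from
$|a_h|\le Ce_h\jv^2$ and $|c_h|\le C(e_h+n_h^{1/4})$. In that case the first bound in
\eqref{eq:coef} does not depend on $L$.

\begin{prop}\label{prop:feedback}
Assume (F1) or (F2), and let $\tau\in(0,1)$. There is a solution $G$ of
\begin{equation}\label{eq:feedback}
\TT G=\lambda[G]\,Q(G,G)-\sigma[G]\,G
\end{equation}
which is classical on $[t_0,\infty)$ for every $t_0>-\tau$. For $-\tau<t\le T$ and all $k$,
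\begin{equation}\label{eq:bounds}
c_T\mathbf 1_{|v|\le1}\le G\le e^{C_{k,T}(t+\tau)}\|\jv^kG_0\|_\infty\jv^{-k},
\qquad \|G(t)-G_0\|_{L^2}^2\le C_T(t+\tau).
\end{equation}
The constants do not depend on $\tau$. In case (F2), $c_T>0$ does not depend on $L$.
\end{prop}

We obtain $G$ as a limit, as $\delta\to0$, of solutions of the delayed equation
\begin{equation}\label{eq:delay}
\TT f=\lambda[h]\,Q(h,f)-\sigma[h]\,f\quad(t>-\tau),\qquad h(t)=f(t-\delta),\qquad
f=G_0\quad(t\le-\tau).
\end{equation}

\subsection{Barriers}
\begin{lem}\label{lem:barriers}
Equation \eqref{eq:delay} has a global weak solution, with $\nabla f\in L^2_{loc}$, which satisfies
\eqref{eq:bounds} uniformly in $\delta$.
\end{lem}

\begin{proof}
We argue by induction over time intervals of length $\delta$. On each of them the equation is
linear. Its diffusion matrix $A=\lambda[h]a_h$ is locally bounded, locally Lipschitz in $v$ and
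locally uniformly elliptic, because $h$ satisfies \eqref{eq:bounds}. By the standard variational
theory (see \cite[Appendix A]{Deg}), the Dirichlet problem on $\T^3\times\{|v|<n\}$ has a solution
that obeys the comparison principle. These solutions increase with $n$. It is therefore enough to
find barriers.

\smallskip\noindent{\it Step 1. Upper bound.}
By \eqref{eq:coef}, $\lambda[h]Q(h,\jv^{-k})\le C_k\jv^{\gamma_+-k}$. Moreover
$C_k\jv^{\gamma_+}\le\sigma_*+C_{k,T}$ for $t\le T$. Hence the upper bound in \eqref{eq:bounds} is
a supersolution. In particular $\lambda[h]$ is bounded below for $t\le T$.

\smallskip\noindent{\it Step 2. Lower bound for $\gamma\le0$.}
Here $\sigma[h]\le S$ and $2\tr A\le C_1\jv^2$, for constants $S$ and $C_1$ that do not depend on
$L$. Let $R^2=3e^{C_1(T+1)}$ and
\[
\psi=\eta\, e^{-S(t+\tau)}\big(R^2e^{-C_1(t+\tau)}-\jv^2\big),\qquad
\eta=R^{-2}\inf_{|v|\le R}G_0 .
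\]
Since $c_h\le0$, the function $\psi$ is a subsolution where it is positive. So $f\ge\psi_+$, and
$f\ge\eta e^{-S(T+1)}$ for $|v|\le1$ and $t\le T$.

\smallskip\noindent{\it Step 3. Lower bound for $\gamma>0$.}
Let $\rho=\int h\,dv$, which is bounded by Step 1. By Step 1 again, the mass of $h$ within distance
$r$ of any line in velocity space is at most $Cr^2$. Hence $a_h\ge r^3(\rho-Cr^2)I$ for $r\le1$, and
so $A\ge c\rho^3I$. By the Cauchy--Schwarz inequality, $\tr A\le C\rho^{1/2}\jv^3$. For
$\psi=\eta\exp(-B\jv^8)$, with $B\ge1$, and $y=\rho^{1/2}\jv$, we obtain
\[
\frac{A:\nabla^2\psi}{\psi}\ge B\jv^8\Big(c\,y^6\frac{|v|^2}{\jv^2}-Cy\Big)\ge-C'B\jv^8 .
\]
Since $\sigma[h]\le C\jv^2$, the choice $B=e^{C_2(t+\tau)}$, with $C_2$ large, makes $\psi$ a
subsolution. It lies below $G_0$ at $t=-\tau$ if $\eta$ is small. On the ball $\{|v|<n\}$ we subtract
from $\psi$ a multiple $\eps_n\to0$ of the upper barrier. In the limit, $f\ge\psi$.

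\smallskip\noindent{\it Step 4. Initial datum.}
The energy estimate and Step 1 give $\|f(t)\|_{L^2}^2\le\|G_0\|_{L^2}^2+C(t+\tau)$. Testing the
equation against $G_0$ gives $|\int(f(t)-G_0)G_0|\le C(t+\tau)$. These two bounds imply the last one
in \eqref{eq:bounds}.
\end{proof}

\subsection{Regularization}
We use two interior estimates. Let $Q_r=(-r^2,0]\times B_{r^3}\times B_r$, let $C^{-1}I\le A\le CI$
in $Q_1$, and let $u$ be bounded.
\begin{itemize}
\item (H\"older estimate \cite{GIMV}.) If $\TT u=\nabla\cdot(A\nabla u)+B\cdot\nabla u+s$ in $Q_1$,
with $|B|\le C$, then $\|u\|_{C^\alpha(Q_{1/2})}\le C'(\|u\|_\infty+\|s\|_\infty)$. Here $\alpha>0$
and $C'$ depend only on $C$.
\item (Schauder estimate \cite{HS,IM}.) If $\TT u=A:\nabla^2u+s$ in $Q_1$, with
$\|A\|_{C^\alpha}\le C$, then $\nabla u$, $\nabla^2u$ and $\TT u$ are bounded in
$C^{\alpha'}(Q_{1/2})$ by $C'(\|u\|_\infty+\|s\|_{C^\alpha})$. Here $\alpha'>0$ and $C'$ depend only
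on $C$ and $\alpha$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:feedback}]
Let $f$ be given by Lemma~\ref{lem:barriers}, and let $P_v$ be the orthogonal projection onto $v$.
We first note that
\begin{equation}\label{eq:ell}
c\,S(v)^2\le a_h(v)\le C\,S(v)^2,\qquad S(v):=\jv^{\gamma/2}P_v+\jv^{1+\gamma/2}(I-P_v).
\end{equation}
The lower bound comes from $a_h\ge c_T\,a*\mathbf 1_{B_1}$. The upper bound comes from the decay of
$h$ and the identity $a(v-w)v\cdot v=a(v-w)w\cdot w$.

Following \cite{CSS,HS}, around a point $(t_0,x_0,v_0)$ with $t_0$ in a compact subset of
$(-\tau,\infty)$ we use the variables
\[
(t,x,v)\mapsto\big(t_0+r^2t,\ x_0+r^2tv_0+r^3S(v_0)x,\ v_0+rS(v_0)v\big).
\]
Take $r$ to be a small multiple of $\langle v_0\rangle^{-2}$. The transport operator keeps its form.
The new diffusion matrix is uniformly elliptic by \eqref{eq:ell}, and the new drift is bounded because
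$|b_h|\le C\jv^{\gamma+1}$. The H\"older estimate and \eqref{eq:bounds} show that $\jv^kf$ is H\"older
continuous in $(t,x,v)$ for every $k$, locally uniformly in $t>-\tau$ and uniformly in $\delta$.

For small $\delta$, the coefficients $\lambda[h]$, $\sigma[h]$, $a_h$ and $c_h$ are then H\"older
continuous, with local norms of polynomial growth in $v$. We now take $r$ of order
$\langle v_0\rangle^{-m}$, with $m$ so large that the new diffusion matrix has a bounded H\"older norm.
The Schauder estimate loses only a fixed power of $\langle v_0\rangle$. Thus $\nabla f$, $\nabla^2f$
and $\TT f$ are H\"older continuous and decay faster than any power of $|v|$, uniformly in $\delta$.
We conclude with the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}\label{ssec:dense}
The restriction of $G$ to $t\ge0$ is a classical solution of the problem $(\lambda[G],\sigma[G],G(0))$.
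For fixed $K$ and $L$, \eqref{eq:bounds} shows that $G(0)\to G_0$ in $\XX$ as $\tau\to0$. The functions
$\sigma_0$ are dense in $\Sigma$, and the functions $\lambda_0$ are dense in $\Lambda$. It remains to
show that the feedback is small, uniformly in $\tau$.

\smallskip\noindent{\it Step 1. Point (i).}
We use (F1) with $K>\|\jv^8G_0\|_\infty$. Let $\psi=2K\jv^{-8}$. There is $C=C(\gamma)$ such that
$Q(h,\psi)\le CK\jv^{\gamma_+}\psi$ whenever $0\le h\le\psi$. We take $C_0>C$.

By \eqref{eq:bounds}, $G<\psi$ for $t$ near $-\tau$, and also for large $|v|$ on bounded time
intervals. Suppose that $G$ touches $\psi$. At a point of first contact we have $\lambda[G]=1$,
$\nabla^2G\le\nabla^2\psi$ and $\chi=1$. Therefore
\[
0\le\TT G\le Q(G,\psi)-C_0K\jv^{\gamma_+}\psi<0,
\]
which is absurd. So $G<\psi$ and $\lambda[G]=1$ for all times.

The function $\sigma[G]-\sigma_0\ge0$ vanishes unless $G\ge K\jv^{-8}$. The mass balance gives
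\[
\|\sigma[G]-\sigma_0\|_\Sigma\le\frac1K\int_0^\infty\!\!\int\sigma[G]\,G\le\frac1K\int G_0 ,
\]
which is small for large $K$.

\smallskip\noindent{\it Step 2. Point (ii).}
We use (F2), and write $e=e_G$ and $n=n_G$. The integral $\int e\,dx=\|G_0\|$ is conserved. We claim
that $\int n\,dx\le C_{K,T}$ for $t\le T$, independently of $L$. With $u=G^2$,
\begin{equation}\label{eq:L4}
\frac d{dt}\int G^4=3\int\lambda[G]\big(-a_G\nabla u\cdot\nabla u+|c_G|u^2\big).
\end{equation}
By \eqref{eq:ell}, $a_G\ge\nu\jv^{-2}I$, with $\nu>0$ independent of $L$. For $r\in(0,1]$, Hardy's
inequality on a ball gives
\[
\int|v-w|^\gamma u^2\,dv\le Cr^{\gamma+2}\int_{|v-w|\le r}|\nabla u|^2dv+Cr^\gamma\int u^2dv .
\]
We multiply by $G(w)$ and integrate in $w$. Since $\int_{|w-v|\le1}G(w)\,dw\le Ce\jv^{-2}$, we get
\[
\int|c_G|u^2dv\le C_3r^{\gamma+2}e\int\jv^{-2}|\nabla u|^2dv+C_3r^\gamma e\int u^2dv .
\]
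At each $(t,x)$ we choose $r^{\gamma+2}=\min(1,\nu/(C_3e))$. The first term is then absorbed by the
diffusion in \eqref{eq:L4}, and $r^\gamma e\le C(1+e)^\kappa$. Since
$\lambda[G](1+e)^\kappa\le K^\kappa$, Gronwall's lemma proves the claim. Consequently
\[
\sup_{t\le T}\int_{\T^3}|\lambda[G]-\lambda_0|\,dx\le\frac{\kappa\|G_0\|}K+\frac{C_{K,T}}L .
\]
We choose $K$ large and then $L$ large.\qed

\section{Renormalized solutions}\label{sec:ren}

\subsection{Stability estimate}
\begin{prop}\label{prop:stab}
Let $G$ be a classical solution of $(\lambda',\sigma',G_0)\in\PP$, and let $T>0$. There is a constant
$C$ such that every renormalized solution $f$ of every $(\lambda,\sigma,f_0)\in\PP$ satisfies
\[
\sup_{[0,T]}\|f-G\|+\int_0^T\|\sigma f-\sigma'G\|
\le C\Big(\|f_0-G_0\|+\|\lambda-\lambda'\|_{L^1((0,T)\times\T^3)}+\|\sigma-\sigma'\|_\Sigma\Big).
\]
\end{prop}

\begin{proof}
Let $u=G-f$ and $u_0=G_0-f_0$.

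\smallskip\noindent{\it Step 1. A renormalization depending on $G$.}
By mollification, first in $(t,x)$ and then in $v$, (R3) extends to compactly supported $\varphi\ge0$
such that $\varphi$, $\nabla\varphi$, $\nabla^2\varphi$ and $\TT\varphi$ are continuous. Let $\theta_0$
be smooth and convex, with $\theta_0=0$ on $(-\infty,0]$ and $\theta_0'=1$ on $[\eps/2,\infty)$. Let
$\zeta$ be a smooth probability density supported in $(-\eps/2,0)$, and set
$\theta(r)=\int\theta_0(r+\eta)\zeta(\eta)\,d\eta$.

For $\xi\in\R$, the function $\beta_\xi(s)=\theta_0(\xi)-\theta_0(\xi-s)$ belongs to $\mathfrak B$. We
apply (R3) to $\beta_\xi$ and the test function $\varphi\,\zeta(\xi-G)$, and integrate in $\xi$. We have
\[
\int\beta_\xi(f)\zeta(\xi-G)\,d\xi=\theta(G)-\theta(u),\qquad
\int\beta_\xi'(f)\zeta(\xi-G)\,d\xi=\theta'(u).
\]
The terms containing $\theta(G)$ cancel by the chain rule, and we obtain
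\begin{equation}\label{eq:kato}
-\int\theta(u)\TT\varphi-\int\theta(u_0)\varphi(0)
\le\int\theta'(u)\varphi\,(\TT G+\sigma f)
+\int\lambda\,(a_f\nabla f-b_ff)\cdot\nabla\big(\theta'(u)\varphi\big).
\end{equation}

\smallskip\noindent{\it Step 2. The set $\{f<G\}$.}
Fix $(t,x)$ as in (R2) and write $f=G-u$ in the flux. We integrate by parts, using
$u\theta''(u)\nabla u=\nabla(u\theta'(u)-\theta(u))$, and discard the nonpositive term containing
$\theta''(u)\,a_f\nabla u\cdot\nabla u$. This gives
\begin{align*}
\int(a_f\nabla f-b_ff)\cdot\nabla(\theta'(u)\varphi)\,dv
\le{}&-\int Q(f,G)\theta'(u)\varphi
+\int\theta(u)\big(a_f:\nabla^2\varphi+2b_f\cdot\nabla\varphi\big)\\
&+\int|c_f|\big(u\theta'(u)-\theta(u)\big)\varphi .
\end{align*}
Note that $0\le\theta(u)\le G$ and $0\le u\theta'(u)-\theta(u)\le\min(\eps,G)$. Also $f\le G$ wherever
$\theta'(u)\ne0$. By the decay of $G$ and dominated convergence, we may let $\eps\to0$, and then let
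$\varphi$ tend to $\jv^2$ times a function of time. Using the equation for $G$, we find, for almost
every $t$,
\begin{equation}\label{eq:plus}
\begin{aligned}
\|u_+(t)\|+\int_0^t\|\sigma u_+\|\le{}&\|(u_0)_+\|
+\int_0^t\Big(\|(\lambda-\lambda')Q(G,G)\|+\|(\sigma-\sigma')G\|\Big)\\
&+\int_0^t\Big(\|Q(u,G)\|+\int u_+\big(2\tr a_f+4|b_f||v|\big)\Big).
\end{aligned}
\end{equation}
Since $G$ and $\nabla^2G$ decay rapidly, $\|Q(u,G)\|\le C\|\jv^{\gamma_+}u\|$. In the last integral we
use $f\le G+|u|$ inside the convolutions. The part due to $G$ is at most $C\|\jv^{\gamma_+}u_+\|$. In
the part due to $|u|$ we bound $u_+$ by $G$ and integrate in $v$ first, which gives
$C\|\jv^{\gamma_+}u\|$ again.

\smallskip\noindent{\it Step 3. Conclusion.}
For $G$, (R1) is an equality. Subtracting it from (R1) for $f$, we get
\[
-\int u(t)\jv^2-\int_0^t\!\!\int\sigma u\jv^2\le-\int u_0\jv^2+\int_0^t\|(\sigma-\sigma')G\| .
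\]
We add twice \eqref{eq:plus} and use $|u|=2u_+-u$:
\[
\|u(t)\|+\int_0^t\|\sigma u\|\le\|u_0\|+C\|\lambda-\lambda'\|_{L^1}+C\|\sigma-\sigma'\|_\Sigma
+C\int_0^t\|\jv^{\gamma_+}u\| .
\]
On $[0,T]$ we have $C\jv^{\gamma_+}\le\frac12\sigma+C'$. Gronwall's lemma gives the estimate for almost
every $t$, and weak continuity gives it for every $t$.
\end{proof}

\subsection{Semicontinuity}
The following lemma is a qualitative form of the entropy dissipation estimate of Desvillettes \cite{De2}.

\begin{lem}\label{lem:H1}
Let $g_n\ge0$ be functions of $v$, bounded in $L^1$, with $\sqrt{g_n}\in H^1_{loc}$ and $D(g_n)\le C$.
Assume that $g_n\to g\in L^1$ in the sense of distributions. Then $\sqrt g\in H^1_{loc}$,
$g_n\to g$ in $L^1_{loc}$, and $D(g)\le\liminf D(g_n)$.
\end{lem}

\begin{proof}
The case $g=0$ is clear. Otherwise, choose $0\le\phi\in C_c^\infty$ with $\int\phi g>0$. Let
$a^0(z)=|z|^2I-z\otimes z$. The fields $q_n=a^0(v-w)(\nabla_v-\nabla_w)\sqrt{g_n(v)g_n(w)}$ are
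bounded in $L^2_{loc}(\R^6)$, and
\[
\int\phi(w)\sqrt{g_n(w)}\,q_n\,dw=\big(a^0*(\phi g_n)\big)\nabla\sqrt{g_n}
+\frac12\sqrt{g_n}\int g_n(w)\,\nabla_w\cdot\big(\phi(w)a^0(v-w)\big)\,dw .
\]
The matrices $a^0*(\phi g_n)$ converge locally uniformly to $a^0*(\phi g)$. This limit is positive
definite, since $\phi g$ gives no mass to lines. Thus $\sqrt{g_n}$ is bounded in $H^1_{loc}$, and the
first two claims follow. The last one is the weak lower semicontinuity of the $L^2$ norm, applied on
compact subsets of $\{v\neq w\}$.
\end{proof}

\begin{lem}\label{lem:sc}
Let $p_n\to p$ in $\PP$, and let $f_n$ be a renormalized solution of $p_n$. Assume that $f_n\to f$ in
$L^1_2$, locally uniformly in time, where $f\in C([0,\infty);L^1_2)$ satisfies (R2). Then:
\begin{enumerate}[(i)]
\item $\limsup\Delta_{\beta,\varphi}(f_n)\le\Delta_{\beta,\varphi}(f)$ for all $\beta,\varphi$ as in (R3);
\item if $t_n\to t$, each of the three terms in $\EE_M(f;t)$ is at most the lower limit of the
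corresponding term in $\EE_M(f_n;t_n)$.
\end{enumerate}
Each quantity is computed with the coefficients of its own problem.
\end{lem}

\begin{proof}
Passing to subsequences, we may assume that $\lambda_n$, $\sigma_n$ and $f_n$ converge almost everywhere.
If $\gamma>0$, (R1) bounds $\int_0^T\!\int f_n\jv^4$. So in all cases $\jv^{2+\gamma_+}f_n$ converges in
$L^1((0,T)\times\T^3\times\R^3)$, and we may assume that it converges in $L^1_v$ for almost every $(t,x)$.

For (i), all the terms of $\Delta_{\beta,\varphi}(f_n)$ converge, except perhaps the one coming from the
last term of \eqref{eq:Qbeta}. Let $B$ be the bounded function defined by $B'=\sqrt{-\beta''}$ and
$B(0)=0$. For fixed $(t,x)$ and any smooth vector field $\xi(v)$,
\[
\int\varphi\,a_{f_n}\nabla B(f_n)\cdot\nabla B(f_n)\,dv
\ge-2\int B(f_n)\,\nabla\cdot(\varphi\,a_{f_n}\xi)\,dv-\int\varphi\,a_{f_n}\xi\cdot\xi\,dv .
\]
The right-hand side converges, because $a_{f_n}$ and $b_{f_n}$ converge in $L^1_{loc}$. Taking the supremum
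over $\xi$ gives lower semicontinuity at almost every point where $\lambda>0$. We conclude with Fatou's
lemma in $(t,x)$.

Point (ii) follows from Fatou's lemma and Lemma~\ref{lem:H1}. For the absorption term, note that
$f\log(f/M)+M\ge0$ and that $\int_0^{t_n}\!\int\sigma_nM$ converges.
\end{proof}

\subsection{Convergence to equilibrium}
\begin{prop}\label{prop:long}
Let $p=(1,\sigma,G(0))$ and $G$ be as constructed in the proof of Theorem~\ref{thm:dense}(i). There is a
function $M$, which is a Maxwellian or zero, with the following property. For every $\eps>0$ there are a
time $T$ and a neighbourhood $U$ of $p$ in $\PP$ such that every classical solution $G'$ of a problem in $U$
satisfies $\sup_{t\ge T}\|G'(t)-M\|\le\eps$.
\end{prop}

\begin{proof}
{\it Step 1. A limit point of $G$.}
We have $G\le C\jv^{-8}$ and $\sigma G\in L^1(\R_+\times\T^3\times\R^3)$. By \eqref{eq:entropy},
$D(G)\in L^1(\R_+\times\T^3)$. The functions $G_n=G(n+\cdot)$ satisfy, for $0<t<1$,
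\[
\TT G_n=\nabla^2:(a_{G_n}G_n)-2\nabla\cdot(b_{G_n}G_n)-\sigma(n+\cdot)\,G_n .
\]
The right-hand side is bounded in $L^2_{t,x}H^{-2}_{v,loc}$. By the averaging lemma \cite{DL2}, the
velocity averages of $G_n$ against test functions are compact in $L^1_{loc}$. Along a subsequence, for almost
every $(t,x)$, the function $G_n(t,x,\cdot)$ thus converges weakly to some $g(t,x,\cdot)$, and
$D(G_n)(t,x)\to0$.

By Lemma~\ref{lem:H1}, the convergence is strong and $D(g)=0$. Hence $g(t,x,\cdot)$ is a Maxwellian or
zero, $Q(g,g)=0$, and $\TT g=0$. A local Maxwellian that solves the free transport equation on the torus does
not depend on $(t,x)$; see \cite{De1}. We call it $M$. There are times $T\to\infty$ along which
$\|G(T)-M\|\to0$. If $M\ne0$, then also $H(G(T)|M)\to0$, by dominated convergence.

\smallskip\noindent{\it Step 2. Stability for large times.}
If $M=0$, the result follows from Proposition~\ref{prop:stab}, because $\|G'(t)\|$ is nonincreasing. Let
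$M\ne0$ and $\eta>0$. Choose $T$ such that
\[
H(G(T)|M)+\int_T^\infty\!\!\int\sigma M<\eta .
\]
If $G'_n$ are classical solutions of problems $p_n\to p$, then \eqref{eq:entropy} gives
$\EE_M(G'_n;T)\to\EE_M(G;T)$. By Proposition~\ref{prop:stab} and Lemma~\ref{lem:sc}(ii), each of the three
terms converges. Therefore, for all problems in a neighbourhood of $p$ and all $t\ge T$,
\[
H(G'(t)|M)\le H(G'(T)|M)+\int_T^\infty\!\!\int\sigma'M<\eta ,
\]
where $\sigma'$ is the absorption rate of $G'$. Convergence in relative entropy to $M$ implies convergence in
$L^1_2$, so it suffices to take $\eta$ small.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}
\begin{prop}\label{prop:baire}
Let $\PP_0\subset\PP$ be closed. Assume that $\PP_0$ has a dense subset $\GG$ consisting of problems with a
classical solution. Then the well-posed problems form a residual subset of $\PP_0$.
\end{prop}

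\begin{proof}
{\it Step 1. The residual set.}
Choose $\beta_i\in\mathfrak B$ with $\beta_i''<0$ on $[0,i]$. Choose test functions $\varphi_i\ge0$ equal to
$1$ on $\{t\le i,\ |v|\le i\}$. Let $q\in\GG$ have absorption rate $\sigma_q$ and classical solution $G_q$,
and let $j\ge1$. There is an open ball $U_j(q)\subset\PP$, centred at $q$ and of radius at most $1/j$, such
that every renormalized solution $f$ of every $(\lambda,\sigma,f_0)\in U_j(q)$ satisfies
\begin{gather}
\sup_{[0,j]}\|f-G_q\|+\int_0^j\|\sigma f-\sigma_qG_q\|\le1/j,\label{eq:a}\\
\Delta_{\beta_i,\varphi_l}(f)\le1/j\qquad(i,l\le j),\label{eq:b}\\
\EE_\mu(f;t)\ge H(f_0|\mu)-1/j\qquad(t\le j).\label{eq:c}
\end{gather}
Indeed, \eqref{eq:a} is Proposition~\ref{prop:stab}. If \eqref{eq:b} or \eqref{eq:c} failed along a sequence
of problems tending to $q$, Lemma~\ref{lem:sc} would contradict the fact that $G_q$ has zero defect and
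satisfies \eqref{eq:entropy}. The set
\[
\mathcal R=\PP_0\cap\bigcap_{j\ge1}\bigcup_{q\in\GG}U_j(q)
\]
is residual in $\PP_0$. Let $p=(\lambda,\sigma,f_0)\in\mathcal R$.

\smallskip\noindent{\it Step 2. Existence.}
Take $p_n\in\GG$ with $p_n\to p$, and let $G_n$ be the classical solutions. For each $j$, the problem $p$ and
all but finitely many $p_n$ lie in a common ball $U_j(q)$. By \eqref{eq:a}, $G_n$ converges to some $f$ in
$C([0,T];L^1_2)$, and $\sigma_nG_n$ converges to $\sigma f$ in $L^1(0,T;L^1_2)$, for every $T$. Hence $f$
satisfies \eqref{eq:local}, \eqref{eq:energy} and (R1).

By \eqref{eq:entropy}, $\int\lambda_nD(G_n)$ is bounded. So $\liminf D(G_n)<\infty$ almost everywhere on
$\{\lambda>0\}$, along a subsequence, and Lemma~\ref{lem:H1} gives (R2). Lemma~\ref{lem:sc} then gives (R3),
as well as $\EE_\mu(f;t)\le H(f_0|\mu)$.

\smallskip\noindent{\it Step 3. Conclusion.}
By \eqref{eq:a}, every renormalized solution of a problem close enough to $p$ stays within $2/j$ of $f$ on
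$[0,j]$. This proves (W1) and (W2).

By \eqref{eq:b}, the defect measure of $f$ vanishes for each $\beta_i$. For any $\beta\in\mathfrak B$ there
are $i$ and $C$ such that $C\beta_i-\beta\in\mathfrak B$. The defect is linear in $\beta$ and nonnegative, so
$0\le\Delta_{\beta,\varphi}(f)\le C\Delta_{\beta_i,\varphi}(f)=0$. This is (W3).

Finally, \eqref{eq:c} and Step 2 give \eqref{eq:entropy} for $M=\mu$. The identity for other Maxwellians
follows from \eqref{eq:local} and \eqref{eq:energy}. This completes the proof of (W4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Apply Proposition~\ref{prop:baire} with $\PP_0=\Lambda\times\{0\}\times\XX$, using
Theorem~\ref{thm:dense}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Take $\PP_0=\{1\}\times\Sigma\times\XX$, and let $\GG$ be the set constructed in
Theorem~\ref{thm:dense}(i). In the proof of Proposition~\ref{prop:baire}, shrink $U_j(q)$ so that
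Proposition~\ref{prop:long} applies in it with $\eps=1/j$.

Let $p\in\mathcal R$. Its solution $f$ is a limit of classical solutions of problems tending to $p$. So for
every $j$ there are $T_j$ and $M_j$, a Maxwellian or zero, such that $\sup_{t\ge T_j}\|f(t)-M_j\|\le1/j$.
Hence $f(t)$ is Cauchy in $L^1_2$ as $t\to\infty$. Its limit lies in the closure of the set of Maxwellians,
which consists of the Maxwellians and zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hom}]
Take $\PP_0=\{1\}\times\{0\}\times\XX_0$. The data $\eps_0\mu+g_0(v)$, with $0\le g_0\in C_c^\infty(\R^3)$,
are dense in $\XX_0$. They are smooth and bounded by a Maxwellian. By the theorem of Guillen and Silvestre
\cite{GS}, they launch global smooth solutions of the homogeneous equation with rapidly decaying derivatives.
Proposition~\ref{prop:baire} applies.
\end{proof}

\begin{rem}\label{rem:mass}
In Theorem~\ref{thm:1}, the absorbed mass is small when $\|\sigma\|_\Sigma$ is small. Indeed,
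\eqref{eq:entropy} gives
\[
\int_0^\infty\!\!\int\sigma\big(f\log(f/\mu)+\mu\big)\le H(f_0|\mu)+C\|\sigma\|_\Sigma .
\]
We split the integral of $\sigma f$ according to whether $f\le\|\sigma\|_\Sigma^{-1/2}\jv^{-8}$ or not. For
small $\|\sigma\|_\Sigma$ this yields
\[
\int_0^\infty\!\!\int\sigma f\le C\,\frac{1+H(f_0|\mu)}{\log(1/\|\sigma\|_\Sigma)} .
\]
We have no analogous bound for the absorbed energy.
\end{rem}

\end{document}
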